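# The number of descendants in a general preferential attachment graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^{(n)}$ be the number of vertices that can be reached from vertex $n$ in a preferential attachment graph with outdegree $m\ge2$. Its limit law has been known for uniform and affine attachment, which are exactly solvable. We find it for every attachment function of at most linear growth, possibly random, that satisfies a Malthusian condition. The order is $n^\nu$, where $1-\nu$ is a ratio of two Malthusian parameters, and the limit is built from the martingale limits of two branching processes. For deterministic attachment functions, the gamma law found earlier occurs only in the affine case.

We also obtain the scaling limit of the whole reachability relation, and from it the number of ancestors and the size of the transitive closure. In the Bianconi–Barabási model the limit law extends into the condensation phase, where it has an atom at zero. Polynomial growth then ends at a second phase transition.

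## 1. Introduction

In a preferential attachment graph, vertices arrive one at a time and link to older vertices chosen according to their degrees. The original rule [5] is linear in the degree. Nonlinear rules [19] and rules in which each vertex has its own fitness [8] were proposed soon afterwards. The following definition includes all of these. Edges are directed from younger to older vertices.

**Definition 1.1** (General preferential attachment graph). Fix an integer $m\ge2$. Let $f:\{0,1,\dots\}\to(0,\infty)$ be a random function with $f(k)\le C_0(k+1)$ for a constant $C_0$, and let $f_1,f_2,\dots$ be independent copies of $f$. The graph $G_2$ consists of $m$ edges from vertex 2 to vertex 1. For $n\ge3$, we obtain $G_n$ from $G_{n-1}$ by adding vertex $n$ and then $m$ edges from it, one at a time. Each edge ends at $v\in[n-1]$ with probability proportional to $f_v(d_v-m)$, where $d_v$ is the current degree of $v$.

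Write $k\leadsto i$ if $k=i$ or there is a directed path from $k$ to $i$. Then $i$ is a *descendant* of $k$, and $k$ is an *ancestor* of $i$. Let $X^{(n)}$ be the number of descendants of $n$.

Motivated by a problem of Knuth, Janson [17] found the limit law of $X^{(n)}$ for $f\equiv1$. Janson and Lo [18] did so for $f(k)=k+m+\rho$. In both cases the rescaled limit is a constant times a power of a $\mathrm{Gamma}(m/(m-1),1)$ variable. Both proofs explore the graph downwards from $n$ and need the edges to be independent. In [18] this is achieved by conditioning on the beta variables of the Pólya urn representation [7]. That representation is not available for nonlinear rules or multiplicative fitness, and to our knowledge even the exponent of $X^{(n)}$ has been unknown for them.

Burghart [11] recently approached the uniform case from the other end, through an exact formula for the number of ancestors of a vertex. He obtained the limit law of this number and first moments for descendants, and suggested that higher moments and the model of [18] might be accessible in this way.

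We follow Burghart in working with ancestors, but use no exact formulas. We approximate the set of ancestors by a branching process while it is small, and by the solution of a nonlinear integral equation afterwards. The interplay of a forward and a backward branching process is analogous to that in the work of Barbour and Reinert [6] on epidemic curves.

### 1.1. Main results

Given $f$, let $\Pi$ be the pure birth process that starts at 0 and jumps from $k$ to $k+1$ at rate $f(k)$. Denote its jump times by $T_1<T_2<\cdots$. Let $h(t):=\mathbb E f(\Pi(t))$ and $\mu(t):=\mathbb E\Pi(t)=\int_0^th$, and put
$$\hat\mu(s):=\int_0^\infty e^{-st}h(t)\,dt=\sum_{k\ge1}\mathbb E\prod_{j=0}^{k-1}\frac{f(j)}{f(j)+s}.\tag{1.1}$$
Define
$$\lambda:=\inf\{s>0:\hat\mu(s)\le m\},\qquad \alpha:=\inf\{s>0:\hat\mu(s)\le1\},\qquad \nu:=1-\lambda/\alpha.\tag{1.2}$$
Our main assumption is the analogue for $m$ edges of the Malthusian condition of [21]:

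**(M)** $\quad m<\hat\mu(s)<\infty$ for some $s>0$.

Under (M) we have $\hat\mu(\lambda)=m$ and $\lambda<\alpha$. For deterministic $f$, (M) holds whenever $f(k)=o(k)$ or $f(k)=ak+O(1)$; no monotonicity is needed. In particular, it holds for $f(k)=(k+m)^\theta$ with any $\theta\le1$.

Whenever $\lambda<\alpha$, we have $\hat\mu(\alpha)=1$, and we put
$$\sigma:=\alpha-\lambda,\qquad\kappa:=\sigma/\lambda,\qquad\bar\mu:=-\hat\mu'(\alpha),\qquad\vartheta(dt):=m^{-1}e^{-\lambda t}h(t)\,dt.$$
Thus $1+\kappa=\alpha/\lambda=1/(1-\nu)$. Let $A$ have law $\vartheta$, with any missing mass placed at $\infty$. We use two random variables with mean 1 that satisfy
$$W\overset{\rm d}=\sum_{k\ge1}e^{-\alpha T_k}W_k,\qquad\qquad \xi\overset{\rm d}=\sum_{j=1}^me^{-\sigma A_j}\xi_j,\tag{1.3}$$
with independent copies on the right. Here $W$ is the martingale limit of the branching process with reproduction $\Pi$; see Section 3.2. The variable $\xi$ is the unique solution with mean 1 and finite variance. It exists by the contraction principle, since $m\mathbb Ee^{-\sigma A}=1$ and $m\mathbb Ee^{-2\sigma A}<1$. Let $\varphi(x):=\mathbb Ee^{-x\xi}$.

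**Theorem 1.2.** *Assume* (M), *and let $c:=1/(\lambda\bar\mu)$. As $n\to\infty$,*
$$n^{-\nu}X^{(n)}\overset{\rm d}\longrightarrow\mathcal X:=\Gamma(\nu)\,\mathbb E[W^{1-\nu}]\,(c\,\xi)^{1-\nu}.\tag{1.4}$$

The best-known model in which (M) can fail is that of Bianconi and Barabási [8]. There $f(k)=F\cdot(k+m)$, where the fitness $F\in(0,1]$ has essential supremum 1. Let $r:=\mathbb E[F/(1-F)]$. Then $\hat\mu(s)=m\mathbb E[F/(s-F)]$ for $s\ge1$, so (M) holds if and only if $r>1$. The range $r<1$ is the condensation phase, in which a positive fraction of the edges go to vertices with fitness tending to 1; see [10, 12, 13]. This phase turns out to split in two.

**Theorem 1.3.** *Consider the Bianconi–Barabási model.*

1. *Suppose that $1/m<r<1$, and that $\mathbb P(F>1-x)$ is regularly varying at $0$ with index $\gamma>1$. Then $\lambda=1<\alpha$, and (1.4) holds with $c:=\nu^{-\gamma/(1-\nu)}/\bar\mu$. Moreover, $\mathbb P(\mathcal X=0)$ is the unique root $\pi\in(0,1)$ of $\pi=(1-r+r\pi)^m$.*
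2. *If $r\le1/m$, then $\log X^{(n)}/\log n\overset{\rm p}\longrightarrow0$.*

We call the setting of part 1 *case* (C). In case (M) we put $\gamma:=0$, so that in both cases $c=\nu^{-\gamma/(1-\nu)}/(\lambda\bar\mu)$.

These limit laws come from a description of the whole reachability relation. On the critical scale, it is a random bipartite graph of rank one.

**Theorem 1.4.** *Assume* (M) *or* (C). *Let $n_1,\dots,n_d$ be distinct vertices with $n_a/n\to y_a\in(0,\infty)$, and let $i_1,\dots,i_q$ be distinct vertices with $i_l/n^\nu\to x_l\in(0,\infty)$. Then the matrix $(\mathbf 1[n_a\leadsto i_l])_{a,l}$ converges in distribution. In the limit, given independent copies $\xi_1,\dots,\xi_d$ of $\xi$ and $W_1,\dots,W_q$ of $W$, the entries are independent, and entry $(a,l)$ equals 1 with probability*
$$1-\exp\bigl(-c\,\xi_ay_a^{\kappa}\,W_lx_l^{-1-\kappa}\bigr).\tag{1.5}$$

**Theorem 1.5.** *Assume* (M) *or* (C).

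1. *For $n_1,\dots,n_d$ as above, $(n^{-\nu}X^{(n_a)})_a\overset{\rm d}\longrightarrow(y_a^\nu\mathcal X_a)_a$, where the $\mathcal X_a$ are independent copies of $\mathcal X$.*
2. *If $i/n^\nu\to x\in(0,\infty)$, then the proportion of vertices in $G_n$ that are ancestors of $i$ converges in distribution to $\int_0^1\bigl(1-\varphi(cWx^{-1-\kappa}y^\kappa)\bigr)\,dy$.*
3. *The size of the transitive closure of $G_n$ satisfies $n^{-1-\nu}\sum_{k\le n}X^{(k)}\overset{\rm p}\longrightarrow\mathbb E\mathcal X/(1+\nu)$.*

**Theorem 1.6.** *Let $f$ be deterministic and satisfy* (M). *Then $\xi$ has a gamma distribution if and only if $f$ is affine.*

**Remark 1.7.** Let $f(k)=k+b$ with $b=m+\rho$. Then $\hat\mu(s)=b/(s-1)$, so $\lambda=1+b/m$, $\alpha=1+b$ and $c=b/\lambda$. Furthermore, $W$ and $\xi$ are gamma variables with mean 1 and shapes $b/(b+1)$ and $m/(m-1)$. Substituting in (1.4) gives [18, Theorem 1.2], including its constant. The quotient of gamma functions there comes from $\mathbb E[W^{1-\nu}]$. Similarly, $f\equiv1$ gives the limit law of [17].

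**Remark 1.8.** If $F$ has density $\gamma(1-x)^{\gamma-1}$, the three regimes are $\gamma<2$, $2<\gamma<m+1$ and $\gamma\ge m+1$. For $m=2$, the atom in the middle regime has mass $(\gamma-2)^2$.

The following questions are not settled here.

**Problem 1.9.** Do all moments converge in (1.4), as they do in [17, 18]? What happens when $r=1$, and when $f$ grows faster than linearly?

### 1.2. Notation

We write $[x]:=\{1,\dots,\lfloor x\rfloor\}$ and $g(u):=1-(1-u)^m$. The abscissa of convergence of $\hat\mu$ is $s_c\in[0,C_0]$. An event holds w.h.p. if its probability tends to 1, and $o_{\rm p}$ and $O_{\rm p}$ have their usual meanings. Constants $C$ may change from line to line. We use Markov's inequality in the conditional form
$$\mathbb P(Y>x)\le\eta+\mathbb P\bigl(\mathbb E[Y\mid\mathcal F]>\eta x\bigr),\qquad Y\ge0.\tag{1.6}$$

## 2. Continuous-time representation

We use an embedding of the kind found in [2, 4]. Let $(f_v,\Pi_v)_{v\ge1}$ be independent copies of $(f,\Pi)$. We set $\Pi_v(t)=\mu(t)=0$ for $t\le0$.

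Vertex $v$ is born at a time $\tau_v$, with $\tau_1=\tau_2=0$, and it *rings* whenever $\Pi_v(t-\tau_v)$ jumps. Group the rings, in order of time, into blocks of $m$. Block number $n-2$ gives the edges from vertex $n$, each ending at the vertex that rang, and $\tau_n$ is the time of the last ring in the block. By the lack of memory of exponential variables, this yields the graphs of Definition 1.1.

Let $N(t)$ be the number of vertices born by time $t$. Then
$$0\le mN(t)-\sum_v\Pi_v(t-\tau_v)\le2m.\tag{2.1}$$
For a set $\mathcal A$ of vertices, let $S_{\mathcal A}(t):=\sum_{v\in\mathcal A,\,\tau_v\le t}f_v(\Pi_v(t-\tau_v))$, and let $S(t)$ be the same sum over all vertices. We identify edges with rings. An edge $e$ occurs at time $t_e$ and starts at vertex $k(e)+1$, where $k(e):=N(t_e-)$.

Two filtrations are used. Let $\mathcal G_j$ be generated by $(f_v,\Pi_v)_{v\le j}$. Then $\tau_j$ and the edges from $j$ are $\mathcal G_{j-1}$-measurable. Let $\mathcal H_k$ be generated by $G_k$ and all the functions $f_v$.

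## 3. Preliminaries

### 3.1. Some estimates

We use the inequality of von Bahr and Esseen [3]: $\mathbb E|\sum Y_j|^p\le2\sum\mathbb E|Y_j|^p$ for martingale differences $Y_j$ and $1\le p\le2$.

**Lemma 3.1.** *Let $\beta>s_c$. Then $R:=\sup_{t\ge0}e^{-\beta t}(1+\Pi(t))$ lies in $L^p$ for some $p\in(1,2]$. Moreover, $h$ is continuous and $h(t)\le Ce^{\beta t}$.*

*Proof.* Take $s\in(s_c,\beta)$. Then $\mu(t)\le\hat\mu(s)e^{st}$. Comparison with a Yule process gives $\|1+\Pi(t)\|_2\le Ce^{C_0t}$. By Hölder's inequality, if $p$ is close to 1, then $\|1+\Pi(t)\|_p\le Ce^{s't}$ for some $s'<\beta$. Hence $\|R\|_p\le\sum_{k\ge0}e^{-\beta k}\|1+\Pi(k+1)\|_p<\infty$. The claims on $h$ follow from $f(\Pi(t))\le C_0Re^{\beta t}$ and dominated convergence. ∎

Let $R_j\ge1$ be the copy of $R$ belonging to vertex $j$. Define
$$Y_j(s):=\int e^{-st}\,d\Pi_j(t),\qquad\Lambda(s):=\sum_je^{-s\tau_j}.$$

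**Lemma 3.2.** (i) *If $\hat\mu(s)<m$, then $\mathbb E\Lambda(s)<\infty$. In particular, $\tau_j\to\infty$ a.s.*

(ii) *There is a constant $c_0>0$ such that a.s. $S(t)\ge c_0N(t)$ for all large $t$. Moreover, a.s. $\tau_k-\tau_{k-1}\le k^{-1/2}$ for all large $k$.*

*Proof.* (i) The edges from $j\ge3$ are rings of older vertices, at times at most $\tau_j$. Hence
$$m\sum_{3\le j\le k}e^{-s\tau_j}\le\sum_{j\le k}e^{-s\tau_j}Y_j(s).$$
Here $Y_j(s)$ is independent of $\tau_j$ and has mean $\hat\mu(s)$. Thus $(m-\hat\mu(s))\,\mathbb E\sum_{j\le k}e^{-s\tau_j}\le2m$ for every $k$.

(ii) By (2.1), at least half of the vertices have rung at most $2m$ times. Choose $c'>0$ with $\mathbb P(\min_{k\le2m}f(k)<c')<1/4$. By the law of large numbers, eventually at least a quarter of the vertices have weight at least $c'$.

The waiting times between rings, multiplied by the current value of $S$, are independent standard exponential variables. Hence $\tau_k-\tau_{k-1}=O(k^{-1}\log k)$ a.s. ∎

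The next lemma is a uniform law of large numbers for the weight of a set of young vertices.

**Lemma 3.3.** *Fix $0<\delta<y$. For each $n$, let $\varepsilon_j\in\{0,1\}$ be $\mathcal G_{j-1}$-measurable. Let $\Delta_n(\eta)$ be the supremum of*
$$\frac1n\Bigl|\sum_{\delta n<j\le k}\varepsilon_j\Bigl(f_j(\Pi_j(s_j))-h\bigl(\lambda^{-1}\log(k/j)\bigr)\Bigr)\Bigr|$$
*over all $k\le yn$ and all $s_j\ge0$ with $|s_j-\lambda^{-1}\log(k/j)|\le\eta$. For every $\varepsilon>0$ there is $\eta>0$ such that $\mathbb P(\Delta_n(\eta)>\varepsilon)=O(n^{1-p})$.*

*Proof.* Cut $(\delta n,yn]$ into intervals of length $\eta n$. The terms with $j$ in the same interval as $k$ contribute at most $Cn^{-1}\sum R_j$, summed over that interval. This has mean $O(\eta)$.

When $j$ and $k$ lie in two given distinct intervals, both $s_j$ and $\lambda^{-1}\log(k/j)$ are within $C\eta$ of a constant $s\in[0,C]$. Replacing them by $s$ changes the $j$th term by at most $\omega_j+o(1)$, where
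$$\omega_j:=CR_j\mathbf 1\bigl[\Pi_j\text{ jumps in }[s-C\eta,s+C\eta]\bigr]$$
and $o(1)$ refers to $\eta\to0$. Such a jump has probability $O(\eta)$, so $\mathbb E\omega_j=o(1)$ by Hölder's inequality.

Consequently, $\Delta_n(\eta)$ is at most $o(1)$ plus $Cn^{-1}$ times the absolute values of $O(\eta^{-2})$ sums over intervals. The terms of these sums are $\varepsilon_j(f_j(\Pi_j(s))-h(s))$, $\omega_j-\mathbb E\omega_j$ or $R_j-\mathbb ER_j$. They are martingale differences bounded in $L^p$, so each sum has $p$th moment $O(n)$. Markov's inequality completes the proof. ∎

### 3.2. A branching process

Consider the Crump–Mode–Jagers process in which each individual $w$ has its own copy of $(f,\Pi)$, called its *life*, and has children at the ages when $\Pi$ jumps. Let $b_w$ be the birth time of $w$. Suppose that $s_c<\beta<\alpha$.

Nerman's theorem [20, Theorem 5.4] has the following consequence. If $\chi\ge0$ is a càdlàg function determined by the life, and $\mathbb E\sup_te^{-\beta t}\chi(t)<\infty$, then a.s.
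$$e^{-\alpha t}\sum_{b_w\le t}\chi_w(t-b_w)\to \frac W{\bar\mu}\int_0^\infty e^{-\alpha s}\,\mathbb E\chi(s)\,ds.$$
Here $\mathbb EW=1$, because $\int e^{-\alpha t}d\Pi(t)\le CR\in L^p$ verifies the $x\log x$ condition [14, 20].

Let $Z(t)$ be the number of individuals born by time $t$, and let
$$Z^*(t):=\sum_{b_w\le t}R_we^{\beta(t-b_w)}\ge Z(t).$$
Both are nondecreasing in $t$. By Nerman's theorem and the renewal theorem,
$$e^{-\alpha t}Z(t)\to\frac W{\alpha\bar\mu}\ \text{ a.s.},\qquad\sup_te^{-\alpha t}Z^*(t)<\infty\ \text{ a.s.},\qquad\mathbb EZ^*(t)\le Ce^{\alpha t}.\tag{3.1}$$

## 4. The birth times

The next proposition is the only point at which cases (M) and (C) need different arguments.

**Proposition 4.1.** *Assume* (M) *or* (C). *Then*
$$\max_{n^{\nu/2}\le k\le n^2}\Bigl|\lambda(\tau_k-\tau_n)-\log\frac kn-\gamma\log\frac{\log k}{\log n}\Bigr|\overset{\rm p}\longrightarrow0,\tag{4.1}$$
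$$\sup_{t:\ n^{\nu/2}\le N(t)\le n^2}\bigl|S(t)/N(t)-m\lambda\bigr|\overset{\rm p}\longrightarrow0.\tag{4.2}$$

We record three consequences of (4.1). First, w.h.p.
$$C^{-1}k/j\le e^{\lambda(\tau_k-\tau_j)}\le Ck/j\qquad\text{for all }j,k\in[n^{\nu/2},n^2].\tag{4.3}$$
Second, for fixed $0<\delta<y$,
$$\tau_k-\tau_j=\lambda^{-1}\log(k/j)+o_{\rm p}(1)\qquad\text{uniformly for }j,k\in[\delta n,yn].\tag{4.4}$$
Third, if $i/n^\nu\to x\in(0,\infty)$, then
$$e^{\alpha(\tau_{\lfloor\delta n\rfloor}-\tau_i)}=(1+o_{\rm p}(1))\,\nu^{-\gamma/(1-\nu)}\,n\,(\delta/x)^{1+\kappa}.\tag{4.5}$$

We treat case (M) here and case (C) in Section 8.

*Proof of Proposition 4.1 in case* (M). Take $\beta\in(s_c,\lambda)$, and $p$ as in Lemma 3.1.

*Step 1: $e^{-\lambda t}N(t)$ converges.* Let $D(t):=\sum_j(\Pi_j-\mu)(t-\tau_j)$, which is a sum of martingale differences. Choose $s_1$ with $\max(\lambda,p\beta)<s_1<p\lambda$. By Lemmas 3.1 and 3.2,
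$$\mathbb E|D(t)|^p\le C\,\mathbb E\sum_{\tau_j\le t}e^{p\beta(t-\tau_j)}\le Ce^{s_1t}\,\mathbb E\Lambda(s_1)\le Ce^{s_1t}.$$
Taking Laplace transforms in (2.1) gives, for $\operatorname{Re}s>\lambda$,
$$(m-\hat\mu(s))\Lambda(s)=s\int_0^\infty e^{-st}\bigl(D(t)+O(1)\bigr)\,dt.\tag{4.6}$$
By the moment bound, the right side is a.s. analytic for $\operatorname{Re}s>s_1/p$, and $s_1/p<\lambda$. The function $m-\hat\mu(s)$ has a simple zero at $\lambda$. It has no other zero on $\operatorname{Re}s=\lambda$, since $\mu$ has a density. The Wiener–Ikehara theorem [22, Chapter V] now shows that a.s. $e^{-\lambda t}N(t)\to\Theta$, where $\Theta\ge0$ is $\lambda^{-1}$ times the residue of $\Lambda$ at $\lambda$.

*Step 2: $\Theta>0$.* If $\Theta=0$, then $\Lambda$ extends analytically to a neighbourhood of $\lambda$. By Landau's theorem [22, Chapter II], a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. Hence $\Lambda(s)<\infty$ for some rational $s\in(s_c,\lambda)$.

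For each such $s$ we have $\hat\mu(s)>m$, so the random walk with steps $Y_j(s)-m$ a.s. tends to $+\infty$. Thus there is $k\ge2$ with $\inf_{l\ge k}\sum_{j=k}^l(Y_j(s)-m)>0$. The weights $e^{-s\tau_j}$ are nonincreasing, so partial summation gives
$$\sum_{j\ge k}e^{-s\tau_j}Y_j(s)>m\sum_{j\ge k}e^{-s\tau_j}.$$
The left side is the sum of $e^{-st_e}$ over the edges ending at vertices $j\ge k$. Each of these edges has $k(e)\ge k$ and $t_e>\tau_{k(e)}$, and each value of $k(e)$ occurs at most $m$ times. The left side is therefore at most the right side, a contradiction.

Hence $\lambda\tau_k-\log k$ converges a.s. to a finite limit, which proves (4.1).

*Step 3: the total weight.* Let $n$ run through the powers of 2, and let $k=N(t)\in[n,2n]$. By Step 2, Lemma 3.3 and the Borel–Cantelli lemma, the vertices $j>\delta n$ a.s. contribute
$$\sum_{\delta n<j\le k}h\bigl(\lambda^{-1}\log(k/j)\bigr)+o(n)$$
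to $S(t)$. The remaining vertices contribute at most
$$C_0\sum_{j\le\delta n}R_je^{\beta(t-\tau_j)}=O\Bigl(\sum_{j\le\delta n}R_j(n/j)^{\beta/\lambda}\Bigr)=O(\delta^{1-\beta/\lambda}n),$$
by the law of large numbers; the implied constants are random but do not depend on $\delta$. Letting $\delta\to0$, we find that a.s.
$$S(t)/N(t)\to\int_0^1h\bigl(\lambda^{-1}\log(1/x)\bigr)\,dx=\lambda\hat\mu(\lambda)=m\lambda.\qquad∎$$

## 5. The early part and a branching process

In Sections 5–7 we assume (M) or (C), unless stated otherwise, and fix $\beta\in(s_c,\alpha)$.

### 5.1. The coupling

Let $I=\{i_1,\dots,i_q\}$ with $\min I\ge3$, and let $\mathcal A$ be the set of all ancestors of vertices in $I$. Take a forest of $q$ rooted trees in which every node has children numbered $1,2,\dots$. We give each vertex of $\mathcal A$ an *address* in this forest.

The address of $i_l$ is the $l$th root. A vertex $j\notin I$ belongs to $\mathcal A$ exactly when one of its edges ends in $\mathcal A$. If the first such edge is the $k$th ring of $v$, then the address of $j$ is the $k$th child of the address of $v$.

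All other edges ending in $\mathcal A$, including those that start in $I$, are called *redundant*. A redundant edge determines a node in the same way, and we call this node *lost*. Every node is either an address or lies in the subtree of exactly one lost node.

Give the address of $j$ the life $(f_j,\Pi_j)$, and give all other nodes new, independent lives.

**Lemma 5.1.** *The lives of the nodes are i.i.d. and independent of $\mathcal G_{\min I-1}$.*

*Proof.* Take finitely many distinct nodes $w$ and bounded measurable functions $\phi_w$. Let $M_j$ be the product over $w$ of the following factors: $\phi_w$ evaluated at the life of $w$, if $w$ is the address of a vertex in $[j]$, and $\mathbb E\phi_w(f,\Pi)$ otherwise. The address of $j$ is $\mathcal G_{j-1}$-measurable, so $M_j$ is a bounded martingale. At $j=\min I-1$ it equals $\prod_w\mathbb E\phi_w(f,\Pi)$. Its limit is the conditional expectation, given $\mathcal G_\infty$, of the product of the $\phi_w$ evaluated at the lives. ∎

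The trees thus define independent copies $(Z_l,Z_l^*,W_l)$ of $(Z,Z^*,W)$. Let the $l$th root be born at time $\tau_{i_l}$, and let $b_w$ be the resulting birth time of the node $w$.

A vertex $j$ is born at most $\tau_j-\tau_{j-1}$ later than any of its edges. Let $|w|$ be the generation of $w$, and let $\Delta:=\sup_{k>\min I}(\tau_k-\tau_{k-1})$. Induction on $|w|$ gives
$$0\le\tau_j-b_w\le|w|\Delta,\qquad0\le t_e-b_w\le|w|\Delta,\tag{5.1}$$
when $w$ is the address of $j$, or the lost node of $e$, respectively. In particular, for all $t$,
$$\sum_{j\in\mathcal A,\,\tau_j\le t}R_je^{\beta(t-\tau_j)}\le\sum_lZ_l^*(t-\tau_{i_l}).\tag{5.2}$$
The left side bounds both $|\mathcal A\cap[N(t)]|$ and $S_{\mathcal A}(t)/C_0$.

### 5.2. The growth of the set of ancestors

Now let $i_l/n^\nu\to x_l\in(0,\infty)$. Given the functions $f_v$ and all earlier edges, the edge $e$ ends in $\mathcal A$ with probability
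$$u_e:=S_{\mathcal A}(t_e-)/S(t_e-).$$

**Lemma 5.2.** *There is a tight sequence $K_n$ such that, for all $k<n^2$ and all $e$ with $k(e)=k$,*
$$|\mathcal A\cap[k]|\le\sum_{j\in\mathcal A\cap[k]}R_je^{\beta(\tau_k-\tau_j)}\le K_n\,n\,(k/n)^{1+\kappa},\qquad u_e\le K_n(k/n)^\kappa.$$

*Proof.* The quantities to be bounded vanish for $k<\min I$. For larger $k$, (3.1) and (4.3) bound the right side of (5.2) at $t=\tau_{k+1}$ by $O_{\rm p}(1)(k/n^\nu)^{1+\kappa}=O_{\rm p}(1)\,n(k/n)^{1+\kappa}$, uniformly in $k$. For $u_e$, use also Lemma 3.2(ii). ∎

For $J\subseteq[q]$, let $\mathcal A_J$ be the set of ancestors of $\{i_l:l\in J\}$, and put
$$B_J:=c\sum_{l\in J}W_lx_l^{-1-\kappa}.$$
This variable depends on $n$, but its law does not.

**Lemma 5.3.** *For every $J$ and $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\Bigl(\Bigl|\frac{(1+\kappa)\,|\mathcal A_J\cap[\delta n]|}{n\delta^{1+\kappa}}-B_J\Bigr|>\varepsilon\Bigr)=0.\tag{5.3}$$

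*Proof.* Let $0<\delta<1/2$ and $t:=\tau_{\lfloor\delta n\rfloor}$. Constants in this proof do not depend on $\delta$.

*Step 1: delays.* Take $s>\alpha$. The expected number of nodes of generation $k$ born within time $C\log n$ of their root is at most $qn^{Cs}\hat\mu(s)^k$, and $\hat\mu(s)<1$. By (4.3), w.h.p. every node born by time $\tau_n$ therefore has generation at most $\log^2n$. By Lemma 3.2(ii), the delays (5.1) of these nodes are w.h.p. at most $\varepsilon_n:=n^{-\nu/3}$.

Let $\mathcal A^l$ be the set of vertices with an address in tree $l$. Let $Z^{\rm lost}$ be the number of nodes born by time $t$ that are not addresses. Then w.h.p.
$$Z_l(t-\varepsilon_n-\tau_{i_l})-Z^{\rm lost}\le|\mathcal A^l\cap[\delta n]|\le Z_l(t-\tau_{i_l}).\tag{5.4}$$
By (3.1) and (4.5), both values of $Z_l$ here equal $n\delta^{1+\kappa}\bigl(B_{\{l\}}/(1+\kappa)+o_{\rm p}(1)\bigr)$.

*Step 2: losses.* The subtrees of the lost nodes are independent of $\mathcal G_\infty$. If the lost node $w$ of the edge $e$ has $b_w\le t$, then $b_w\ge\tau_{k(e)}-\varepsilon_n$ by Step 1, and so $k(e)\le2\delta n$ by (4.4). Hence (3.1) and (4.3) show that w.h.p.
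$$\mathbb E[Z^{\rm lost}\mid\mathcal G_\infty]\le C\sum_{e\text{ redundant},\ k(e)\le2\delta n}\bigl(\delta n/k(e)\bigr)^{1+\kappa}.\tag{5.5}$$

Fix $K$, and call $e$ *light* if $u_e\le K(k(e)/n)^\kappa$. Whether $e$ is light is known before its endpoint is chosen. On the event $\{K_n\le K\}$, all edges in (5.5) are light.

The number of redundant edges from a vertex $k+1\notin I$ is at most the number of pairs of its edges that both end in $\mathcal A$. The expected number of such pairs of light edges is at most $CK^2(k/n)^{2\kappa}$. If $k+1\in I$, the expected number of its light edges that end in $\mathcal A$ is at most $mK(k/n)^\kappa$. On $\{K_n\le K\}$, the sum in (5.5) is thus bounded by a random variable with mean at most
$$CK^2\sum_{k\le2\delta n}(\delta n/k)^{1+\kappa}(k/n)^{2\kappa}+CK\sum_ln/i_l\le CK^2n\delta^{1+2\kappa}+o(n).$$
By (1.6) and the tightness of $K_n$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P(Z^{\rm lost}>\varepsilon n\delta^{1+\kappa})=0.$$
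Together with (5.4), this proves (5.3) with $\mathcal A^l$ and $B_{\{l\}}$ in place of $\mathcal A_J$ and $B_J$. Summing over $l$ gives the case $J=[q]$.

*Step 3: subsets.* Apply the case just proved to the set $\{i_l:l\in J\}$, with its own forest. This gives (5.3) with a variable $B_J'$ that has the same law as $B_J$. Since $\mathcal A_J\supseteq\bigcup_{l\in J}\mathcal A^l$, Step 2 implies $\mathbb P(B_J'<B_J-\varepsilon)\to0$ for every $\varepsilon>0$. But $\arctan B'_J$ and $\arctan B_J$ have the same mean, so $B'_J-B_J\overset{\rm p}\longrightarrow0$. ∎

## 6. The final part: convergence

We now follow the set of ancestors while it forms a positive proportion of the graph.

**Theorem 6.1.** *Let $J\subseteq[q]$ and $H_n(y):=n^{-1}|\mathcal A_J\cap[yn]|$. Then, locally uniformly in $y\ge0$,*
$$H_n(y)-\int_0^y\bigl(1-\varphi(B_Jx^\kappa)\bigr)\,dx\overset{\rm p}\longrightarrow0.\tag{6.1}$$
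*Moreover, if $k/n\to y\in(0,\infty)$, then*
$$\mathbb P(k+1\notin\mathcal A_J\mid\mathcal H_k)=\varphi(B_Jy^\kappa)+o_{\rm p}(1).\tag{6.2}$$

*Proof.* Write $\mathcal A=\mathcal A_J$ and $B=B_J$, and define $u_e$ using this set. Lemma 5.2 still applies. Put
$$U_n(y):=\frac1{m\lambda y}\int_{(0,y]}h\bigl(\lambda^{-1}\log(y/x)\bigr)\,dH_n(x).$$
Then $U_n(k/n)$ is $\mathcal H_k$-measurable. Fix $0<y_0<y_1$.

*Step 1: the attachment probabilities.* We claim that
$$\max_{e:\ y_0n\le k(e)\le y_1n}\bigl|u_e-U_n(k(e)/n)\bigr|\overset{\rm p}\longrightarrow0.\tag{6.3}$$
Let $k=k(e)$ and $\delta<y_0$. By Lemma 5.2 and (4.3), the vertices $j\le\delta n$ contribute w.h.p. at most
$$CK_n\,n\,\delta^{1+\kappa-\beta/\lambda}$$
to $S_{\mathcal A}(t_e-)$. The same bound holds for their contribution to $m\lambda k\,U_n(k/n)$, by $h(t)\le Ce^{\beta t}$, the bound $H_n(x)\le K_nx^{1+\kappa}$ and integration by parts. The exponent of $\delta$ is $(\alpha-\beta)/\lambda>0$.

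The contributions of the vertices $j>\delta n$ to these two quantities differ by $o_{\rm p}(n)$, uniformly in $e$. This follows from (4.4) and Lemma 3.3 with $\varepsilon_j=\mathbf 1[j\in\mathcal A]$. Finally, $S(t_e-)=(m\lambda+o_{\rm p}(1))k$ by (4.2). Letting $\delta\to0$ proves (6.3).

*Step 2: an approximate equation.* Let $V_k:=\min(U_n(k/n),1)$. Conditioning on the $m$ edges of vertex $k+1\notin I$ one at a time gives
$$\bigl|\mathbb P(k+1\in\mathcal A\mid\mathcal H_k)-g(V_k)\bigr|\le\sum_{e:\,k(e)=k}\mathbb E\bigl[|u_e-V_k|\bigm|\mathcal H_k\bigr].\tag{6.4}$$
By (6.3), the right side tends to 0 in $L^1$, uniformly for $k/n\in[y_0,y_1]$. The variables $\mathbf 1[k+1\in\mathcal A]-\mathbb P(k+1\in\mathcal A\mid\mathcal H_k)$ are bounded martingale differences. Hence
$$H_n(y_1)-H_n(y_0)-\frac1n\sum_{y_0n\le k<y_1n}g(V_k)\overset{\rm p}\longrightarrow0.\tag{6.5}$$

*Step 3: identifying the limit.* We have $|H_n(y)-H_n(y')|\le|y-y'|+1/n$. Thus every subsequence has a further subsequence along which $(H_n,B,K_n)$ converges in distribution to some $(H,B,K)$, with locally uniform convergence in the first coordinate. By Skorohod's coupling theorem, we may assume that the convergence is a.s.

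The function $H$ is nondecreasing and 1-Lipschitz, and $H(y)\le Ky^{1+\kappa}$. By the continuity of $h$ and the bound near $x=0$ from Step 1, $U_n$ converges locally uniformly on $(0,\infty)$ to
$$U(y):=\frac1{m\lambda y}\int_0^yh\bigl(\lambda^{-1}\log(y/x)\bigr)H'(x)\,dx=\int_0^\infty H'(ye^{-\lambda s})\,\vartheta(ds).$$
The second expression gives $U\le1$. The first gives $U(y)\le CKy^\kappa$, after integration by parts.

By (6.5) for rational $y_0,y_1$, we have a.s. $H'=g(U)$. Thus $\varrho:=H'$ satisfies
$$\varrho(y)=g\Bigl(\int_0^\infty\varrho(ye^{-\lambda s})\,\vartheta(ds)\Bigr),\qquad\varrho(y)\le CKy^\kappa.\tag{6.6}$$
Lemma A.1 in the appendix shows that $\varrho(y)=1-\varphi(\zeta y^\kappa)$ for some random $\zeta\ge0$. Since $\mathbb E\xi=1$, it follows that $(1+\kappa)H(\delta)/\delta^{1+\kappa}\to\zeta$ a.s. as $\delta\to0$. By Lemma 5.3, the same quantity tends to $B$ in probability. Hence $\zeta=B$ a.s.

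Since the subsequence was arbitrary, this proves (6.1). It also shows that $g(V_k)=1-\varphi(By^\kappa)+o_{\rm p}(1)$ when $k/n\to y$, and then (6.2) follows from (6.4). ∎

## 7. The number of descendants

*Proof of Theorem 1.4.* We may assume $n_1<\dots<n_d$. Let $\delta=\delta_n$ tend to 0 sufficiently slowly in Lemma 5.3. This shows that each $B_J$ differs by $o_{\rm p}(1)$ from an $\mathcal H_{n_1-1}$-measurable variable.

Let $J_1,\dots,J_d\subseteq[q]$. Condition successively on $\mathcal H_{n_d-1},\dots,\mathcal H_{n_1-1}$ and use (6.2). This gives
$$\mathbb P(n_a\notin\mathcal A_{J_a}\text{ for all }a)\to\mathbb E\prod_a\varphi(y_a^\kappa B_{J_a})=\mathbb E\prod_a\prod_{l\in J_a}\exp\bigl(-c\,\xi_ay_a^\kappa W_lx_l^{-1-\kappa}\bigr).$$
By inclusion–exclusion, these probabilities determine the law of the matrix. ∎

Next we show that descendants with labels much larger than $n^\nu$ can be ignored. Let $Z^*_{(i)}$ be the process $Z_1^*$ of Section 5.1 for $I=\{i\}$.

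Consider an edge $e$ from vertex $n$, and let $k\ge2$. Given the functions $f_v$ and all earlier edges, the expected number of vertices $i>k$ that are descendants of the endpoint of $e$ is the sum over $i$ of the probabilities that $e$ ends at an ancestor of $i$. By (5.2) and Lemma 3.2(ii), this is w.h.p. at most
$$\frac Cn\,Q_k,\qquad\text{where }\ Q_k:=\sum_{k<i\le n}Z^*_{(i)}(\tau_n-\tau_i).\tag{7.1}$$
Also by (5.2), the number of pairs $(j,i)$ with $k<i\le j\le n$ and $j\leadsto i$ is at most $Q_k$.

Take $k=n^\nu/\varepsilon$, with $0<\varepsilon<1$. By (4.3) and monotonicity, w.h.p.
$$Q_k\le\sum_{k<i\le n}Z^*_{(i)}\bigl(\lambda^{-1}\log(n/i)+C\bigr).$$
By (3.1), the right side has mean at most
$$C\sum_{i>k}(n/i)^{1+\kappa}\le C\varepsilon^\kappa n^{1+\nu}.\tag{7.2}$$

Let $X_\varepsilon(j)$ be the number of descendants of $j$ in $(\varepsilon n^\nu,n^\nu/\varepsilon]$. There are at most $\varepsilon n^\nu$ vertices below this interval. Hence (7.1), (7.2) and (1.6) give, for every $\eta>0$,
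$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mathbb P\bigl(X^{(n)}-X_\varepsilon(n)>\eta n^\nu\bigr)=0.\tag{7.3}$$
The same holds for any vertex $n_a\sim y_an$ in place of vertex $n$, by rescaling.

*Proof of Theorems 1.2, 1.3(1) and 1.5.* The variables $n^{-\nu}X_\varepsilon(n_a)$ are bounded. A mixed moment of them equals, up to $o(1)$, an integral over $(x_l)\in(\varepsilon,1/\varepsilon)^q$ of a probability
$$\mathbb P\bigl(n_{a(l)}\leadsto\lceil x_ln^\nu\rceil\text{ for all }l\bigr).$$
By Theorem 1.4 and dominated convergence, it converges to the corresponding moment of the independent variables
$$\mathcal X_{a,\varepsilon}:=\int_\varepsilon^{1/\varepsilon}\Bigl(1-\mathbb E\bigl[\exp(-c\,\xi_ay_a^\kappa Wx^{-1-\kappa})\bigm|\xi_a\bigr]\Bigr)\,dx,$$
where $W$ is independent of $\xi_a$. The method of moments thus gives $(n^{-\nu}X_\varepsilon(n_a))_a\overset{\rm d}\longrightarrow(\mathcal X_{a,\varepsilon})_a$.

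For $b\ge0$ we have $\int_0^\infty(1-e^{-bx^{-1-\kappa}})\,dx=\Gamma(\nu)b^{1-\nu}$. Since $\kappa(1-\nu)=\nu$, it follows that, as $\varepsilon\to0$,
$$\mathcal X_{a,\varepsilon}\uparrow y_a^\nu\,\Gamma(\nu)\,\mathbb E[W^{1-\nu}]\,(c\,\xi_a)^{1-\nu}.$$
Together with (7.3), this proves Theorem 1.5(1), and hence (1.4) in both cases.

In case (C), $\mathbb P(A<\infty)=\hat\mu(1)/m=r$. By (1.3), $\pi:=\mathbb P(\xi=0)$ satisfies $\pi=(1-r+r\pi)^m$, and $\pi<1$ because $\mathbb E\xi=1$. By strict convexity there is only one root in $[0,1)$, and it is positive since $r<1$. This completes the proof of Theorem 1.3(1).

Theorem 1.5(2) is (6.1) with $q=1$ and $y=1$.

For Theorem 1.5(3), use the convergence of moments above for one and two vertices, together with dominated convergence. This shows that $n^{-1-\nu}\sum_{j\le n}X_\varepsilon(j)$ has variance tending to 0 and a convergent mean. As $\varepsilon\to0$, the limit of the mean increases to $\mathbb E\mathcal X\int_0^1y^\nu\,dy$. The number of omitted pairs is at most $\varepsilon n^{1+\nu}+Q_{n^\nu/\varepsilon}$, which is controlled by (7.2). ∎

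## 8. The condensation phase

Let $f(k)=F\cdot(k+m)$ and $r<1$. Then $m+\Pi_j(s)=\mathcal Y_j(F_js)$, where $\mathcal Y_j$ is a Yule process of rate 1 that starts with $m$ particles and is independent of $F_j$. Put
$$z(t):=e^{-t}N(t),\qquad\psi(t):=\mathbb Ee^{-(1-F)t}.$$
Since $\hat\mu(1)=mr<m$, Lemma 3.2 gives $\mathbb E\Lambda(1)<\infty$. Clearly
$$z(t)\le\Lambda(1),\qquad e^{-\tau_j}\le\Lambda(1)/j.\tag{8.1}$$
There are a.s. vertices with fitness arbitrarily close to 1, and such a vertex has rung $e^{(F_j+o(1))t}$ times by time $t$. With (8.1), this shows that $\tau_n/\log n\to1$ a.s.

*Proof of Theorem 1.3(2).* Let $s>1$ and $\beta\in(1,s)$. The arguments for Lemma 5.1, (5.2) and (7.1) use only that $\beta>s_c=1$. Since $\hat\mu(s)<1$,
$$\mathbb EZ^*(t)\le\mathbb ER\cdot e^{st}\sum_{k\ge0}\hat\mu(s)^k\le Ce^{st}.$$
W.h.p. $\tau_n\le s\log n$, and then $Q_2\le\sum_{i>2}Z^*_{(i)}(s\log n-\tau_i)$. By Lemma 5.1, $Z^*_{(i)}$ is independent of $\tau_i$, so this sum has mean at most $Cn^{s^2}\mathbb E\Lambda(s)$. By (7.1) and (1.6), $X^{(n)}=O_{\rm p}(n^{s^2-1})$. Since $s>1$ is arbitrary, the result follows. ∎

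It remains to prove Proposition 4.1 in case (C). Dereich, Mailler and Mörters [12] showed, for trees, that the vertices of largest degree at time $t$ have labels of order $1/\mathbb P(F>1-1/t)$. We split the vertices around this label.

*Proof of Proposition 4.1 in case* (C). By Karamata's theorem [9, Section 1.7], $\psi(t)\sim\Gamma(\gamma+1)\mathbb P(F>1-1/t)$. Thus $\psi$ is decreasing and regularly varying with index $-\gamma$. We use Potter's bounds [9, Theorem 1.5.6] for it. Fix $\ell>1$. We shall find a positive random variable $L=L_T$ such that, as $T\to\infty$,
$$z(t)=(1+o_{\rm p}(1))\frac{\psi(t)L}{1-r}\qquad\text{uniformly for }t\in[T,\ell T].\tag{8.2}$$

*Step 1: rough bounds.* By (2.1), the bounded function $\bar z(t):=\mathbb Ez(t)$ satisfies $\bar z(t)\le2e^{-t}+(\vartheta*\bar z)(t)$. The measure $\vartheta$ has mass $r$ and density at most $\psi$, and $e^{-t}\le\psi(t)$. Iterate the inequality, and note that in a sum of $k+1$ terms equal to $t$, some term is at least $t/(k+1)$. This gives
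$$\mathbb Ez(t)\le2\sum_{k\ge0}(k+1)r^{k-1}\psi\bigl(t/(k+1)\bigr)\le C\psi(t).\tag{8.3}$$
In particular, $\mathbb E\sum_{t<\tau_j\le t+1}e^{-\tau_j}\le C\psi(t)$.

For a lower bound, let $v\to\infty$ and let $j$ be the first vertex with $F_j>1-1/v$. For every $\varepsilon>0$, w.h.p. $\tau_j\le(\gamma+\varepsilon)\log v$. The variable $\inf_se^{-s}\mathcal Y_j(s)$ is positive and has a fixed law, and $mN(t)\ge\Pi_j(t-\tau_j)$. Hence w.h.p.
$$z(t)\ge v^{-\gamma-1/4}\qquad\text{for all }t\in[v/2,3v].\tag{8.4}$$

*Step 2: averaging.* Let $v:=\log(1/\psi(T))\sim\gamma\log T$, and put
$$j_1:=e^vv^{-2\gamma-1},\qquad j_2:=e^vv^{2\gamma+1},\qquad j_3:=T^{8\gamma},\qquad L:=\sum_{j>j_2}e^{-\tau_j}.$$
W.h.p. $\tau_j\le T/4$ for all $j\le j_3$. Since $\tau_j=\log j-\log z(\tau_j)$, (8.1) and (8.4) show that w.h.p. $|\tau_j-v|\le C\log v$ for all $j\in[j_1,j_2]$. By (8.3) and (8.4), w.h.p.
$$L\ge\sum_{\tau_j>2v}e^{-\tau_j}\ge\int_{2v}^{3v}z(t)\,dt-z(2v)\ge v^{1/2-\gamma}.$$

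Call a term *negligible* if it is $o_{\rm p}(\psi(T)v^{1/2-\gamma})$ uniformly for $t\in[T/2,\ell T]$. Let $\psi_0(s):=e^{-s}\mu(s)/m$, which equals $\psi(s)-e^{-s}$ for $s\ge0$. We claim that
$$z(t)-\sum_{j>j_2}e^{-\tau_j}\psi_0(t-\tau_j)\quad\text{is negligible.}\tag{8.5}$$

By (2.1), $z(t)=\sum_j\zeta_j(t)+O(e^{-t})$, where $\zeta_j(t):=m^{-1}e^{-t}\Pi_j(t-\tau_j)$. Given $\mathcal G_{j-1}$, this term has mean $e^{-\tau_j}\psi_0(t-\tau_j)$.

Let $\Gamma_j:=\lim_se^{-s}\mathcal Y_j(s)$, which has mean $m$. We have $\mathbb E(e^{-s}\mathcal Y_j(s)-\Gamma_j)^2=me^{-s}$. By Doob's inequality, $\sup_se^{-3s/4}|\Pi_j(s)-\Gamma_je^{F_js}|$ therefore has finite mean. For $j\le j_3$ we may thus replace $\psi_0$ by $\psi$, and $\zeta_j(t)$ by
$$\tilde\zeta_j(t):=m^{-1}\Gamma_je^{-\tau_j}e^{-(1-F_j)(t-\tau_j)},$$
with a total error $O_{\rm p}(j_3e^{-T/8})$. We consider four ranges of $j$.

(a) *$j\le j_1$.* Since $j_1\mathbb P(F>1-v^2/T)=O(v^{-1/2})$, w.h.p. all these vertices have $1-F_j\ge v^2/T$. Their total contribution is then $O_{\rm p}(e^{v-v^2/4})$, which is negligible.

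(b) *$j_1<j\le j_2$.* W.h.p. the contribution is at most
$$\sum_{|\tau_j-v|\le C\log v}\Gamma_je^{-\tau_j}e^{-(1-F_j)T/4}.$$
By (8.3), this has mean $O(\psi(T)\psi(v)\log v)$, so it is negligible.

In the last two ranges we multiply the $j$th centred term by the $\mathcal G_{j-1}$-measurable indicator of $\{e^{-\tau_j}\le K/j\}$, and in (c) also by that of $\{\tau_j\le T/4\}$. By (8.1), if $K$ is large, this changes nothing with probability close to 1. The terms are then orthogonal.

(c) *$j_2<j\le j_3$.* Let $M(t)$ be the sum of the terms $\tilde\zeta_j(t)-e^{-\tau_j}\psi(t-\tau_j)$. For $s\ge T/4$ we have
$$\mathbb Ee^{-2(1-F)s}\le C\psi(T),\qquad\mathbb E\bigl[(1-F)^2e^{-2(1-F)s}\bigr]\le CT^{-2}\psi(T).$$
Hence $\mathbb EM(t)^2+T^2\,\mathbb EM'(t)^2\le CK^2\psi(T)/j_2$. Since $\sup|M|\le|M(T)|+\int_{T/2}^{\ell T}|M'|$, we obtain $\mathbb E\sup|M|\le CK\psi(T)v^{-\gamma-1/2}$. Thus $M$ is negligible.

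(d) *$j>j_3$.* For fixed $t$, the centred sum has variance at most $CK^2/j_3$. By Chebyshev's inequality, it is w.h.p. at most $T^{-2\gamma}$ in absolute value at all $O(T^{1+2\gamma})$ points of a grid with mesh $T^{-2\gamma}$. The sum $\sum_{j>j_3}\Pi_j(t-\tau_j)$ is nondecreasing, and $\sum_{j>j_3}\mu(t-\tau_j)$ has derivative at most $me^t\Lambda(1)$. The centred sum is therefore $O_{\rm p}(T^{-2\gamma})$ for all $t$, which is negligible.

This proves (8.5).

*Step 3: a renewal equation.* Let $\theta:=(\gamma-1)/(4\gamma)$, $w:=T^{1-\theta}$ and $L':=\sum_{\tau_j>\sqrt T}e^{-\tau_j}$. By (8.3), $\mathbb EL'\le T^{(1-\gamma)/2+o(1)}$. Thus $L'=o_{\rm p}(L)$, and $\psi(w)L'$ is negligible. We split the sum in (8.5) into three parts.

The terms with $\tau_j\le\sqrt T$ give $(1+o_{\rm p}(1))\psi(t)L$. The terms with $\sqrt T<\tau_j\le t-w$ give at most $\psi(w)L'$. The remaining terms give
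$$\frac{e^{-t}}m\int_0^wh(s)\bigl(N(t-s)-N(t-w)\bigr)\,ds=\int_0^wz(t-s)\,\vartheta(ds)-z(t-w)\psi_0(w).$$
The last term is negligible, since $z(t-w)\le L'+\Lambda(1)e^{\sqrt T-t+w}$. Consequently, uniformly for $t\in[T/2,\ell T]$,
$$z(t)=(1+o_{\rm p}(1))\psi(t)L+\int_0^wz(t-s)\,\vartheta(ds).$$
Start from $t\in[T,\ell T]$ and iterate this $k:=\lfloor T^{\theta/2}\rfloor$ times. The argument of $z$ moves by at most $kw=o(T)$, we have $\vartheta([0,w])\to r$, and the remainder is at most $r^k\Lambda(1)$. This proves (8.2).

*Step 4: conclusion.* By (8.2), $z(t)/z(t')=(1+o_{\rm p}(1))(t/t')^{-\gamma}$ uniformly for $t,t'\in[T,\ell T]$. Take $T=(\nu/4)\log n$ and $\ell=12/\nu$. Since $\tau_k=\log k-\log z(\tau_k)$ and $\tau_k\sim\log k$, we obtain (4.1).

The number of rings by time $t$ is a unit Poisson process evaluated at $\int_0^tS$. Hence $\int_0^tS\sim mN(t)$ a.s. In this model $S$ is nondecreasing, so for $\eta>0$,
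$$\int_{t-\eta}^tS\le\eta S(t)\le\int_t^{t+\eta}S.$$
By (8.2), the outer terms equal $(m(1-e^{-\eta})+o_{\rm p}(1))N(t)$ and $(m(e^\eta-1)+o_{\rm p}(1))N(t)$, uniformly in the range of (4.2). Letting $\eta\to0$ proves (4.2). ∎

## Appendix A. The integral equation (6.6)

Equation (6.6) is the functional equation of a smoothing transform. Results like the following are well known for monotone solutions [1, 15]. Our solution is not known in advance to be monotone, so we give a proof.

**Lemma A.1.** *Let $\varrho:(0,\infty)\to[0,1]$ be measurable, with $\varrho(y)\le Ky^\kappa$ and $\varrho(y)=g\bigl(\int\varrho(ye^{-\lambda s})\,\vartheta(ds)\bigr)$ for all $y$. Then $\varrho(y)=1-\varphi(\zeta y^\kappa)$ for some $\zeta\ge0$.*

*Proof.* Let $P(t):=e^{-\sigma t}\varrho(e^{\lambda t})\le K$. Let $(\Sigma_k)$ be a random walk whose steps have the probability density $e^{-\alpha s}h(s)$ on $(0,\infty)$. The equation becomes
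$$P(t)=e^{-\sigma t}g\bigl(m^{-1}e^{\sigma t}\,\mathbb EP(t-\Sigma_1)\bigr).\tag{A.1}$$
Since $0\le mu-g(u)\le m^2u^2$, we have $0\le\mathbb EP(t-\Sigma_1)-P(t)\le K^2e^{\sigma t}$. As $\mathbb Ee^{-\sigma\Sigma_1}<1$, it follows that $\mathbb EP(t-\Sigma_k)$ increases to a limit $\bar P(t)$, with $0\le\bar P(t)-P(t)\le Ce^{\sigma t}$.

The function $\bar P$ is bounded and satisfies $\bar P(t)=\mathbb E\bar P(t-\Sigma_1)$, so it is continuous. By the Choquet–Deny lemma [16, Section XI.2], it is a constant $\zeta$. Thus $P(t)\to\zeta$ as $t\to-\infty$.

By (1.3), the function $P_*(t):=e^{-\sigma t}(1-\varphi(\zeta e^{\sigma t}))$ also solves (A.1). It is bounded and tends to $\zeta$ as $t\to-\infty$. Since $g$ is $m$-Lipschitz on $[0,1]$, iteration gives
$$|P-P_*|(t)\le\mathbb E|P-P_*|(t-\Sigma_k)\to0\qquad\text{as }k\to\infty.\qquad∎$$

## Appendix B. Gamma limits

*Proof of Theorem 1.6.* Let $V:=e^{-\sigma A}$. If $f$ is affine, then $A$ is exponential, and $m\mathbb EV=1$ forces $V\in\mathrm{Beta}(1/(m-1),1)$. The product of $V$ and an independent gamma variable of shape $m/(m-1)$ is a gamma variable of shape $1/(m-1)$ and the same scale. Hence the gamma law of shape $m/(m-1)$ solves (1.3).

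Conversely, let $\xi$ be a gamma variable of shape $a$. By (1.3), $V\xi$ has Laplace transform $\varphi^{1/m}$, so it is a gamma variable of shape $a/m$ and the same scale. Thus, for $s>0$,
$$\frac{\hat\mu(\lambda+\sigma s)}m=\mathbb EV^s=\frac{\Gamma(a/m+s)\,\Gamma(a)}{\Gamma(a/m)\,\Gamma(a+s)}.$$
Since $s\hat\mu(s)\to f(0)$ as $s\to\infty$, we must have $a-a/m=1$. It follows that $\hat\mu(s)=b_0/(s-b_1)$ for large $s$, with constants $b_0$ and $b_1$.

Let $\hat\mu_k$ be the function (1.1) for the shifted rule $f(k+\cdot)$. Then $s\hat\mu_k(s)\to f(k)$, and
$$\hat\mu_k(s)=\frac{f(k)}{f(k)+s}\bigl(1+\hat\mu_{k+1}(s)\bigr).$$
By induction, $\hat\mu_k(s)=(b_0+kb_1)/(s-b_1)$ and $f(k)=b_0+kb_1$ for all $k$. ∎
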